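\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm,natbib,times}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\M}{\mathcal{M}(\Delta)}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\bth}{\boldsymbol{\theta}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title{SymRQR-K: Exact False Discovery Rate Control and Minimax Limits\\ for Regional Quantile Regression}
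\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Regional quantile regression asks which covariates affect a chosen interval of conditional quantiles. Model-X knockoffs control the false discovery rate (FDR) for this question when the response is winsorized at the true conditional quantiles, but no guarantee has been available for estimated cut-offs. We propose SymRQR-K, a procedure whose FDR is at most the nominal level in finite samples and in any dimension $p$. The covariates have a known, nondegenerate sub-Gaussian distribution. About the response we assume only the regional linear model with at most $s$ active covariates. If the conditional density is bounded above and below on the region and $s\log (p\vee n)\le cn/\log n$, the procedure returns, with high probability, exactly the set it would return given the true cut-offs. This range of sparsity is optimal up to a constant. For independent bounded covariates, $p\ge n\vee s^3$ and $s\log p\le cn$, we show that the minimax signal strength for FDR-controlled selection is of order
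\[
\sqrt{\log p/n}+\exp\{-\Theta(n/(s\log p))\}.
\]
When $s\log p\ge n$, no valid procedure has nontrivial power against small effects of constant size.
\end{abstract}

\sloppy

\section{Introduction}

A covariate can matter for one part of a response distribution and be irrelevant for another. In the cancer study of \citet{lee2025}, the question is which of about 11,500 methylation sites are associated with high LINE-1 activity among 474 tumors. Regional quantile regression \citep{zheng2015,park2017} addresses such questions by modeling the conditional quantiles over an interval $\Delta$ of levels and leaving the rest of the distribution unspecified. The result of the analysis is a list of covariates, and one wants a guarantee on the false discovery rate (FDR) of that list.

The difficulty is that a covariate with no effect on $\Delta$ may affect the other quantiles in any way. Model-X knockoffs \citep{barber2015,candes2018} test conditional independence, so they count such a covariate as a true discovery. \citet{lee2025} showed that the two null hypotheses agree after the response is winsorized at the true conditional quantiles at the ends of $\Delta$. Their method, StaRQR-K, estimates these cut-offs from a separate part of the sample. Its FDR is assessed by simulation, and they note that data splitting may weaken both validity and power. Two questions remain. Can the FDR be provably controlled when the cut-offs are unknown? How much power must be lost by not knowing them?

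Existing theory for high-dimensional quantile regression does not settle either question. Estimation is possible when the sparsity $s$ is of smaller order than $n/\log p$ \citep{belloni2011,zheng2015,tan2022}. Tests based on debiasing or orthogonal scores \citep{zhao2014,bradic2017,belloni2019} and the recent global tests of \citet{jacobson2026} do not need the covariate distribution, but they are asymptotic, impose regularity on the conditional density, and require $s=o(\sqrt n)$. \citet{chernozhukov2009} obtain finite-sample confidence regions in low dimensions by a nonconvex search. Ordinary model-X knockoffs need no sparsity at all for validity, and it has been unclear whether this property extends to regional hypotheses.

We answer both questions in the model-X setting, through three results. First, we construct a knockoff procedure, based on convex programs, with ${\rm FDR}\le q$ in finite samples for every regional linear model with at most $s$ active covariates (Theorem \ref{thm:fdr}). It allows any knockoff statistic, uses all observations for both the cut-offs and the filter, and needs no condition on densities or signal sizes. Second, under bounded densities and $s\log(p\vee n)\le cn/\log n$, the procedure coincides with its oracle version with high probability and detects effects of order $\sqrt{\log (p\vee n)/n}$ (Theorems \ref{thm:oracle} and \ref{thm:power}). Third, we prove a lower bound for all procedures and determine the minimax signal strength (Theorem \ref{thm:lower} and Corollary \ref{cor:minimax}). The cost of unknown cut-offs is an additive term $\exp\{-\Theta(n/(s\log p))\}$, which produces a phase transition at $s\log p\asymp n/\log n$.

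Section \ref{sec:main} develops the procedure and its FDR guarantee. Section \ref{sec:power} treats power and the minimax limit, and Section \ref{sec:conclusion} discusses limitations. The longer proofs are in Section \ref{sec:supp}.

Vectors are written in boldface. We write $|\bu|_1,|\bu|_2,|\bu|_\infty$ for the usual norms, $|\bu|_0$ for the number of nonzero entries, and $|\bu|_{(k)}$ for the Euclidean norm of the $k$ entries of largest magnitude. Winsorizing is denoted by $[t]_l^u=l\vee(t\wedge u)$. Throughout, $\Lambda=\log(p\vee n)$, $s\ge1$, and for convenience $n\ge4$ is even. The positive constants $c,C$ depend only on the quantities $K,\underline f,\bar f,\Delta,\delta$ introduced below.

\section{FDR Control with Estimated Winsorizing Cut-offs}\label{sec:main}

Let $\{(\bx_i,y_i)\}_{i=1}^n$ be independent copies of $(\bx,y)\in\mathbb R^p\times\mathbb R$, and fix $\Delta=[\Delta_l,\Delta_u]$ with $0<\Delta_l<\Delta_u<1$. The regional quantile regression model is
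\begin{equation}\label{eq:model}
Q_{y|\bx}(\tau)=\alpha^*(\tau)+\bx^T\bbeta^*(\tau),\qquad\tau\in\Delta,
\end{equation}
where $Q_{y|\bx}(\tau)=\inf\{t:\PP(y\le t\mid\bx)\ge\tau\}$. The active set, and the FDR of a selection $\hat S$, are
\[
\M=\{j:\beta_j^*(\tau)\ne0\text{ for some }\tau\in\Delta\},\qquad
{\rm FDR}_\Delta(\hat S)=\E\bigg[\frac{|\hat S\setminus\M|}{|\hat S|\vee1}\bigg].
\]
We assume throughout that \eqref{eq:model} holds with $|\M|\le s$ and that the distribution of $\bx$ is known. Quantiles outside $\Delta$ may depend on all $p$ covariates in an arbitrary way.

\subsection{A Brief Review of the Winsorized Knockoff Filter}

A model-X knockoff $\tilde\bx$ is independent of $y$ given $\bx$, and swapping any $x_j$ with $\tilde x_j$ preserves the distribution of $(\bx,\tilde\bx)$. Put
\[
\bz=(1,\bx,\tilde\bx),\qquad\bth^*(\tau)=(\alpha^*(\tau),\bbeta^*(\tau),\mathbf 0),\qquad Q_\tau(\bz)=\bz^T\bth^*(\tau),
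\]
with coordinates indexed by $0,\dots,2p$, and write $F(t\mid\bz)=\PP(y\le t\mid\bx)$. A \emph{knockoff statistic} is a function $(W_1,\dots,W_p)$ of the $\bz_i$ and a response vector such that swapping columns $j$ and $j+p$ changes the sign of $W_j$ and leaves the other entries unchanged. The knockoff+ filter at level $q$ selects $\{j:W_j\ge\omega\}$, where
\begin{equation}\label{eq:filter}
\omega=\min\bigg\{t\in\{|W_j|\}_{j=1}^p\setminus\{0\}:\frac{1+\#\{j:W_j\le-t\}}{\#\{j:W_j\ge t\}\vee1}\le q\bigg\},\qquad\min\emptyset=\infty.
\end{equation}
Its FDR for conditional independence hypotheses is at most $q$ \citep[Theorem 3.4]{candes2018}. The \emph{oracle response} is
\[
\tilde y_i=[y_i]_{Q_{\Delta_l}(\bz_i)}^{Q_{\Delta_u}(\bz_i)}.
\]
The following consequence of Proposition 2 of \citet{lee2025} is our starting point.

\begin{proposition}\label{prop:oracle}
For any knockoff statistic computed from $\{(\bz_i,\tilde y_i)\}_{i=1}^n$, the filter \eqref{eq:filter} has ${\rm FDR}_\Delta\le q$.
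\end{proposition}

\begin{proof}
Given $\bz$, the variable $\tilde y$ is distributed as $Q_\tau(\bz)$ with $\tau=[U]_{\Delta_l}^{\Delta_u}$ and $U$ uniform on $(0,1)$. This distribution depends only on $\bx_{\M}$. Hence $\tilde\bx$ is a valid knockoff for $\tilde y$, and every $j\notin\M$ is a conditional independence null.
\end{proof}

Estimated cut-offs break this argument in two ways. A cut-off outside the band $[Q_{\Delta_l}(\bz),Q_{\Delta_u}(\bz)]$ lets in the unrestricted part of the distribution. A cut-off that uses an inactive covariate, but not its knockoff, makes the winsorized response depend on that covariate.

\subsection{Symmetric Winsorizing}

We deal with the first problem by fitting at levels strictly inside $\Delta$, and with the second by fitting on the covariates and the knockoffs together. Let $\rho_\tau(t)=t(\tau-\one\{t\le0\})$ and $\rho_{\tau,h}(t)=\E\rho_\tau(t-hV)$, where $h>0$ and $V$ is uniform on $[-1,1]$. This is the convolution-smoothed check loss \citep{fernandes2021,tan2022}. Its derivative equals $\tau-1$ on $(-\infty,-h]$, equals $\tau$ on $[h,\infty)$, and is linear in between. For $\I\subseteq\{1,\dots,n\}$ and $\lambda>0$, let $\hat\bth_{\I}(\tau)$ be the minimizer of smallest Euclidean norm of
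\begin{equation}\label{eq:lasso}
\frac1{|\I|}\sum_{i\in\I}\rho_{\tau,h}(y_i-\bz_i^T\bb)+\lambda|\bb|_1,\qquad\bb\in\mathbb R^{2p+1}.
\end{equation}
We drop the subscript for the full sample. Fix a margin $0<\delta\le(\Delta_u-\Delta_l)/6$ and define
\begin{equation}\label{eq:winsor}
\hat l_i=\bz_i^T\hat\bth(\Delta_l+2\delta),\qquad\hat u_i=\bz_i^T\hat\bth(\Delta_u-2\delta),\qquad\hat y_i=[y_i]_{\hat l_i}^{\hat u_i}.
\end{equation}

A swap of columns permutes the coordinates of $\hat\bth(\tau)$ and leaves every $\hat y_i$ unchanged. This symmetry alone is not enough, since the fits use the raw responses, whose tails depend on inactive covariates. The missing step comes from a classical property of regression quantiles \citep{koenker2005}: they do not change when a response moves without crossing the fitted surface.

\begin{proposition}\label{prop:insensitive}
Let $l_i,u_i$ be any numbers with $l_i+h<\bz_i^T\hat\bth_{\I}(\tau)<u_i-h$ for all $i\in\I$. Then $\hat\bth_{\I}(\tau)$ does not change when every $y_i$ is replaced by $[y_i]_{l_i}^{u_i}$.
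\end{proposition}

\begin{proof}
The inequalities persist for $\bb$ near $\hat\bth_{\I}(\tau)$. If $y_i>u_i$, then $y_i-\bz_i^T\bb$ and $u_i-\bz_i^T\bb$ both exceed $h$, so their losses differ by a constant. The case $y_i<l_i$ is the same. The two convex objectives therefore differ by a constant near $\hat\bth_{\I}(\tau)$. This point minimizes both, and the two sets of minimizers agree near it. It minimizes the norm locally, and hence globally, over the second set, which is convex.
\end{proof}

Define the \emph{containment event}
\[
\mathcal G=\big\{\hat l_i,\hat u_i\in\big(Q_{\Delta_l}(\bz_i)+h,\;Q_{\Delta_u}(\bz_i)-h\big)\text{ for all }i\big\}.
\]
On $\mathcal G$, Proposition \ref{prop:insensitive} shows that the fits computed from $y$ equal those computed from the unobserved $\tilde y$. Also $[y_i]_{\hat l_i}^{\hat u_i}=[\tilde y_i]_{\hat l_i}^{\hat u_i}$, because both cut-offs lie in the band. Thus
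\begin{equation}\label{eq:coupling}
\text{on $\mathcal G$, the construction \eqref{eq:winsor} gives the same $\hat y$ from $y$ as from $\tilde y$.}
\end{equation}
The cut-offs only need an accuracy comparable to the fixed margin $\delta$. Their estimation error leaves no remainder term in the FDR, which is why $s$ can be much larger than $\sqrt n$.

\subsection{Checking Containment from the Data}

We next verify $\mathcal G$ without any knowledge of the conditional density. The only further requirement concerns the known distribution of $\bz$.

\begin{condition}[\textbf{Sub-Gaussian design}]\label{con:design}
For a known $K\ge1$ and every unit vector $\bu$, $\E\exp\{(\bz^T\bu)^2/K^2\}\le2$ and $\E|\bz^T\bu|\ge1/K$.
\end{condition}

Up to the value of $K$, this says that $\bx$ is sub-Gaussian and that the smallest eigenvalue of $\E\bz\bz^T$ is bounded below. Define
\[
\bg(\bb,\tau)=\E\big[\bz(\one\{y\le\bz^T\bb\}-\tau)\big],\qquad k(\bb)=|\bb|_0+s+1,
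\]
and let $\hat\bg_{\I}(\bb,\tau)$ be the corresponding average over $i\in\I$. The next proposition bounds the error of a fit by its distance to fits at two neighboring levels.

\begin{proposition}\label{prop:ball}
Assume Condition \ref{con:design}, and let $\eta>0$ and $\tau\pm2\eta\in\Delta$. If $\bb_{-1},\bb_0,\bb_1$ satisfy
\[
|\bg(\bb_m,\tau+2m\eta)|_{(k(\bb_m))}\le\frac{\eta}{8K},\qquad m=-1,0,1,
\]
then $|\bb_0-\bth^*(\tau)|_2\le3K^2\Gamma$, where $\Gamma=|\bb_1-\bb_0|_2+|\bb_0-\bb_{-1}|_2$.
\end{proposition}

Fix $\gamma\in(0,q)$ and $\eta\in(0,\delta/4]$, and divide the sample into two fixed halves $\I_1,\I_2$. For each half $\I$ and each $\tau\in\{\Delta_l+\delta,\Delta_u-\delta\}$, compute $\bb_m=\hat\bth_{\I}(\tau+2m\eta)$ and require that
\begin{equation}\label{eq:check1}
|\hat\bg_{\I^c}(\bb_m,\tau+2m\eta)|_{(k(\bb_m))}+4K\sqrt{\frac{k(\bb_m)\log(144p/\gamma)}n}\le\frac\eta{8K},\qquad m=-1,0,1.
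\end{equation}
For $i\in\I^c$, form the following interval for $Q_\tau(\bz_i)$:
\begin{equation}\label{eq:interval}
\bz_i^T\bb_0\pm3K^3\Gamma\sqrt{\log(8n/\gamma)}.
\end{equation}
Let $\underline y_i$ be its right endpoint for $\tau=\Delta_l+\delta$, and let $\bar y_i$ be its left endpoint for $\tau=\Delta_u-\delta$. We say that \emph{the check passes} if all twelve inequalities \eqref{eq:check1} hold and
\begin{equation}\label{eq:check2}
\underline y_i+h<\hat l_i\wedge\hat u_i\quad\text{and}\quad\hat l_i\vee\hat u_i<\bar y_i-h\qquad\text{for all }i.
\end{equation}
Reserving a part $\gamma$ of the error level for a nuisance confidence set follows \citet{berger1994}.

\subsection{The SymRQR-K Algorithm and Its Guarantees}

\begin{algorithm}[h]
\caption{Symmetrically Winsorized Regional Quantile Regression with Knockoffs (SymRQR-K)}\label{alg}
\KwData{$\{(\bx_i,y_i)\}_{i=1}^n$, region $\Delta$, level $q$, sparsity bound $s$, a knockoff statistic}
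1. Generate the knockoffs and form $\bz_1,\dots,\bz_n$.\\
2. Using all observations, compute the winsorized responses $\hat y_i$ in \eqref{eq:winsor}.\\
3. Compute the statistic from $\{(\bz_i,\hat y_i)\}_{i=1}^n$ and apply the filter \eqref{eq:filter} at level $q-\gamma$.\\
4. If the check passes, return the selected set as $\hat S$. Otherwise return $\hat S=\emptyset$.
\end{algorithm}

Let $\hat S^{\rm or}$ be the \emph{oracle selection}, obtained by running Steps 2 and 3 on $\tilde y$ in place of $y$, with the same knockoffs.

\begin{theorem}\label{thm:fdr}
Under Condition \ref{con:design}, for every $n$ and $p$, all $h,\lambda>0$, and every knockoff statistic,
\[
{\rm FDR}_\Delta(\hat S)\le q.
\]
If Step 4 is omitted, the FDR is at most $q-\gamma+\PP(\mathcal G^c)$.
\end{theorem}

The response may have atoms, gaps in its support and no moments. To show that the check does not make the procedure vacuous, we add one condition, which concerns only the region of interest.

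\begin{condition}[\textbf{Bounded density on the region}]\label{con:density}
There are constants $0<\underline f<\bar f<\infty$ such that, almost surely,
\[
(\tau'-\tau)/\bar f\le Q_{y|\bx}(\tau')-Q_{y|\bx}(\tau)\le(\tau'-\tau)/\underline f\qquad\text{for all }\tau<\tau'\text{ in }\Delta.
\]
\end{condition}

\begin{theorem}\label{thm:oracle}
Assume Conditions \ref{con:design} and \ref{con:density}. There are constants $A,a,c,C>0$ such that the following holds. Let
\[
\lambda=A\sqrt{\Lambda/n},\qquad h=1/\log n,\qquad\eta=a/\sqrt{\log n},\qquad1/n\le\gamma<q.
\]
If $n\ge C$ and $s\Lambda\le cn/\log n$, then with probability at least $1-Cn^{-2}$ the event $\mathcal G$ occurs, the check passes, and $\hat S=\hat S^{\rm or}$ for every knockoff statistic.
\end{theorem}

These tuning parameters do not depend on $s$. Under the conditions of Theorem \ref{thm:oracle}, Steps 1--3 alone therefore have FDR at most $q-\gamma+Cn^{-2}$, without $s$ as an input. The main task in the proof is to bound all $n$ in-sample fitted values. The usual bound through the $\ell_1$ error would require $s=o(\sqrt n)$, and we avoid it by a leave-one-out comparison.

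\section{Power and Minimax Limits}\label{sec:power}

We measure the effect of a covariate by the size it maintains over a short interval of levels:
\[
\vartheta_j=\sup_J\inf_{\tau\in J}|\beta_j^*(\tau)|,
\]
where $J$ ranges over closed subintervals of $\Delta$ of length $6\delta$. The coefficient may vanish or change sign elsewhere in $\Delta$. For a constant coefficient, $\vartheta_j=|\beta_j^*|$.

\subsection{Upper Bounds}

\begin{condition}[\textbf{Bounded, non-redundant covariates}]\label{con:bounded}
For $1\le j\le2p$, $|z_j|\le K$ and $\E{\rm Var}(z_j\mid\bz_{-j})\ge K^{-2}$.
\end{condition}

Let $\tau_1,\dots,\tau_L$, with $L\le1/\delta$, be a grid of $[\Delta_l+3\delta,\Delta_u-3\delta]$ that contains the endpoints and has mesh at most $\delta$. Put $\nu=\delta/(8K\bar f)$. Given a response vector $y$, let $\bb=\hat\bth_{\I_1}(\tau_\ell)$ and define, for $1\le j\le2p$,
\[
T_{j\ell}=\begin{cases}
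\displaystyle\frac2n\sum_{i\in\I_2}\big(z_{ij}-\E[z_{ij}\mid\bz_{i,-j}]\big)\one\{y_i>\bz_i^T\bb-z_{ij}b_j\}&\text{if }|b_j|\le\nu,\\
1&\text{if }|b_j|>\nu.
\end{cases}
\]
Set
\begin{equation}\label{eq:stat}
Z_j=\max_{\ell\le L}|T_{j\ell}|,\qquad W_j=Z_j-Z_{j+p}.
\end{equation}
Since the distribution of $\bz$ is invariant under swaps, \eqref{eq:stat} is a knockoff statistic. In Algorithm \ref{alg} it is evaluated at $\hat y$.

\begin{theorem}\label{thm:power}
Assume Conditions \ref{con:design}--\ref{con:bounded} and $n\ge C$. Each of the following holds with probability at least $1-Cn^{-2}$.
\begin{enumerate}
\item[(a)] In the setting of Theorem \ref{thm:oracle}, Algorithm \ref{alg} with the statistic \eqref{eq:stat} selects every $j$ with $\vartheta_j\ge C\sqrt{\Lambda/n}$, provided there are at least $1/(q-\gamma)$ such indices.
\item[(b)] Suppose only that $s\Lambda\le cn$. Compute $Z_j$ from the raw responses, with $\lambda=A\sqrt{\Lambda/n}$ and $h=\sqrt{s\Lambda/n}$. For a threshold $\zeta$ depending only on $n,p,s$ and the constants,
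\[
\Big\{j:\vartheta_j\ge C\big(\sqrt{\Lambda/n}+e^{-cn/(s\Lambda)}\big)\Big\}\subseteq\{j\le p:Z_j>\zeta\}\subseteq\M.
\]
\end{enumerate}
\end{theorem}

The remaining active covariates can have arbitrarily weak effects. The count in (a) appears because a nonempty knockoff+ selection at level $q-\gamma$ has at least $1/(q-\gamma)$ elements.

\subsection{A Lower Bound for All Procedures}

\begin{condition}[\textbf{Independent covariates}]\label{con:iid}
The variables $x_1,\dots,x_p$ are independent and identically distributed, with mean zero, variance one and $|x_j|\le K$.
\end{condition}

If $\tilde\bx$ is an independent copy of $\bx$, this implies Conditions \ref{con:design} and \ref{con:bounded} after $K$ is enlarged. Fix any such covariate distribution. Let $\mathcal P_s$ be the class of distributions that satisfy \eqref{eq:model}, $|\M|\le s$ and Condition \ref{con:density}.

\begin{theorem}\label{thm:lower}
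Assume Condition \ref{con:iid}, $p\ge s^3\vee8$ and $\log p\le n$. Let $\hat S$ be any procedure, possibly randomized, with ${\rm FDR}_\Delta(\hat S)\le q$ throughout $\mathcal P_s$. In each of the following cases there is a noise variable $\epsilon$, independent of $\bx$, such that the linear model $y=\bx^T\bbeta+\epsilon$ belongs to $\mathcal P_s$ and satisfies
\begin{equation}\label{eq:nopower}
\PP(\hat S\ne\emptyset)\le q+Cp^{-1/12}.
\end{equation}
\begin{enumerate}
\item[(a)] $s^2\log p\ge Cn$, and $\bbeta$ is any vector with $|\bbeta|_0\le s$ and $|\bbeta|_1\le c\,e^{-Cn/(s\log p)}$.
\item[(b)] $\bbeta$ has a single nonzero entry, equal to $c\sqrt{\log p/n}$, at a suitable position.
\end{enumerate}
\end{theorem}

A procedure that ignores the data can already make a selection with probability $q$, so \eqref{eq:nopower} means trivial power. For part (a), we construct distributions in which every covariate in the support of $\bbeta$ acts only outside $\Delta$. A weak, undetectable effect of $s$ other covariates moves the band slightly from one observation to the next. Any given response value then falls outside the band with probability at least $ce^{-Cn/(s\log p)}$. On that rare event, effects outside $\Delta$ can be arranged to reproduce the distribution of $(\bx^T\bbeta,y)$ under the linear model exactly.

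Fix $\pi\in(q,1)$. The \emph{minimax signal strength} $\vartheta^*$ is the infimum of the $t>0$ for which some procedure satisfies, throughout $\mathcal P_s$,
\[
{\rm FDR}_\Delta(\hat S)\le q\qquad\text{and}\qquad\PP\big(\{j:\vartheta_j\ge t\}\subseteq\hat S\big)\ge\pi.
\]

\begin{corollary}\label{cor:minimax}
Assume Condition \ref{con:iid}, $p\ge n\vee s^3$ and $s\log p\le cn$. For all sufficiently large $n$,
\[
c\bigg(\sqrt{\frac{\log p}n}+e^{-Cn/(s\log p)}\bigg)\le\vartheta^*\le C\bigg(\sqrt{\frac{\log p}n}+e^{-cn/(s\log p)}\bigg).
\]
The lower bound remains true if $s\log p\le cn$ is replaced by $\log p\le n$.
\end{corollary}

\begin{proof}
The procedure of Theorem \ref{thm:power}(b) has FDR at most $Cn^{-2}\le q$ and gives the upper bound. Theorem \ref{thm:lower} gives the two terms of the lower bound once $q+Cp^{-1/12}<\pi$. If $s^2\log p<Cn$, with $C\ge1$, part (b) alone suffices, because $e^{-Cn/(s\log p)}\le s\log p/(Cn)\le\sqrt{\log p/n}$.
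\end{proof}

Suppose that $n\vee s^3\le p\le\exp(n^{1-\varepsilon})$ for a fixed $\varepsilon>0$. There are then three regimes.
\begin{enumerate}
\item If $s\log p\le cn/\log n$, then $\vartheta^*\asymp\sqrt{\log p/n}$.
\item If $s\log p\ge(4C/\varepsilon)\,n/\log n$, then $\vartheta^*\ge cn^{-\varepsilon/4}$, which exceeds $\sqrt{\log p/n}$ by a power of $n$.
\item If $s\log p\ge n$, then $\vartheta^*$ is bounded away from zero.
\end{enumerate}
The sparsity condition in Theorem \ref{thm:oracle} is therefore optimal up to a constant. Also, when $p\ge n^3$, a procedure that controls the FDR under the sole assumption $|\M|\le n$ of \citet{lee2025} has trivial power against small constant effects.

This loss is caused by the unknown cut-offs. The oracle selection $\hat S^{\rm or}$ does not use $s$ and controls the FDR at every sparsity. Take $\gamma=q/2$ and consider a model from Theorem \ref{thm:lower}(a) with $\lceil2/q\rceil$ equal nonzero coefficients. By Theorems \ref{thm:oracle} and \ref{thm:power}(a), applied with this true sparsity, the oracle finds them all as soon as they exceed $C\sqrt{\log p/n}$.

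\section{Concluding Remarks}\label{sec:conclusion}

Finite-sample FDR control for regional quantile regression is possible with estimated cut-offs. Unlike model-X testing of conditional independence, it requires a bound on the sparsity if weak effects are to be found. That bound can be as large as a constant multiple of $n/(\log p\log n)$ with no loss in rate, and no larger.

The results have several limitations. They assume a known covariate distribution. The lower bound uses independent covariates and $p\ge s^3$, and the constants in the two exponents of Corollary \ref{cor:minimax} are not matched. The power guarantees do not cover effects confined to a vanishing interval of levels. Finally, the constants in the check are conservative, so at moderate sample sizes Steps 1--3 alone are likely to be the more useful method. We have not studied their numerical performance.

\section{Supplementary Materials}\label{sec:supp}

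The letters $D,D_0,D_1,\dots$ denote positive constants with the same dependencies as $C$, and $D$ may change between occurrences. Condition \ref{con:design} and the Markov and Paley--Zygmund inequalities give, for unit vectors $\bu$,
\begin{equation}\label{eq:design}
\E(\bz^T\bu)^2\le K^2,\qquad\PP(|\bz^T\bu|>Kt)\le2e^{-t^2},\qquad\PP\Big(|\bz^T\bu|\ge\frac1{2K}\Big)\ge\frac1{4K^4}.
\end{equation}

\subsection{Proofs of Theorem \ref{thm:fdr} and Proposition \ref{prop:ball}}

\begin{proof}[Proof of Theorem \ref{thm:fdr}]
Step 2 is invariant under swaps, so its composition with a knockoff statistic is again a knockoff statistic. Proposition \ref{prop:oracle} gives ${\rm FDR}_\Delta(\hat S^{\rm or})\le q-\gamma$. By \eqref{eq:coupling}, Step 3 selects $\hat S^{\rm or}$ on $\mathcal G$. The false discovery proportion lies in $[0,1]$, so this proves the second claim and shows that
\[
{\rm FDR}_\Delta(\hat S)\le q-\gamma+\PP(\text{the check passes and }\mathcal G\text{ fails}).
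\]
It remains to bound the last probability by $\gamma$.

If $\E e^{\xi^2/K^2}\le2$, then $\E\xi^{2m}\le K^{2m}m!$ for all $m\ge1$. With $\xi'$ an independent copy of $\xi$, and using $(2m)!\ge2^m(m!)^2$,
\[
\E e^{t(\xi-\E\xi)}\le\E\cosh(t(\xi-\xi'))\le\sum_{m\ge0}\frac{(4K^2t^2)^mm!}{(2m)!}\le e^{2K^2t^2}.
\]
Apply this to each coordinate of $\bz(\one\{y\le\bz^T\bb\}-\tau)$, conditionally on the half $\I$ from which $\bb$ is computed. The Chernoff bound gives
\begin{equation}\label{eq:score}
\PP\big(|\hat\bg_{\I^c}(\bb,\tau)-\bg(\bb,\tau)|_\infty>t\big)\le6p\,e^{-nt^2/(16K^2)}.
\end{equation}
Take $t=4K\sqrt{\log(144p/\gamma)/n}$. Outside an event of probability $\gamma/2$, the deviation is at most $t$ for all twelve fits. The inequalities \eqref{eq:check1} then imply the hypothesis of Proposition \ref{prop:ball} for each of the four triples.

Next, $\bz_i$ is independent of $\bb_0$ for $i\in\I^c$. By \eqref{eq:design}, outside an event of probability $\gamma/2$,
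\[
|\bz_i^T(\bb_0-\bth^*(\tau))|\le K|\bb_0-\bth^*(\tau)|_2\sqrt{\log(8n/\gamma)}
\]
for all $2n$ pairs $(i,\tau)$. If neither exceptional event occurs and the check passes, every interval \eqref{eq:interval} contains $Q_\tau(\bz_i)$. Then $\underline y_i\ge Q_{\Delta_l}(\bz_i)$ and $\bar y_i\le Q_{\Delta_u}(\bz_i)$, so \eqref{eq:check2} implies $\mathcal G$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ball}]
Write $\bth_m=\bth^*(\tau+m\eta)$, $e=|\bb_0-\bth_0|_2$ and $G=\E\bz^T(\bth_1-\bth_{-1})$. The vector $\bb_m-\bth_m$ has at most $k(\bb_m)$ nonzero entries, so the hypothesis gives
\begin{equation}\label{eq:calib}
\Big|\E\big[\bz^T(\bb_m-\bth_m)\{F(\bz^T\bb_m\mid\bz)-\tau-2m\eta\}\big]\Big|\le\frac\eta{8K}|\bb_m-\bth_m|_2.
\end{equation}
For any conditional distribution, $t<Q_{\tau'}(\bz)$ if and only if $F(t\mid\bz)<\tau'$. Hence
\begin{equation}\label{eq:sign}
\bz^T(\bb_m-\bth_m)\{F(\bz^T\bb_m\mid\bz)-\tau-m\eta\}\ge0.
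\end{equation}
Taking expectations in \eqref{eq:sign} for $m=\pm1$ and comparing with \eqref{eq:calib}, we obtain
\[
\E\bz^T(\bth_1-\bb_1)\le\frac{|\bb_1-\bth_1|_2}{8K},\qquad\E\bz^T(\bb_{-1}-\bth_{-1})\le\frac{|\bb_{-1}-\bth_{-1}|_2}{8K}.
\]
The forms $\bz^T(\bth_1-\bth_0)$ and $\bz^T(\bth_0-\bth_{-1})$ are nonnegative, so Condition \ref{con:design} gives $|\bth_1-\bth_0|_2+|\bth_0-\bth_{-1}|_2\le KG$. Also $\E\bz^T(\bb_1-\bb_{-1})\le K\Gamma$. Adding the three expectations and using the triangle inequality,
\begin{equation}\label{eq:G}
G\le K\Gamma+\frac{\Gamma+2e+KG}{8K}.
\end{equation}
Now put $d=\bz^T(\bb_0-\bth_0)$. Either $\bz^T\bb_0$ lies in $[\bz^T\bth_{-1},\bz^T\bth_1]$, or $|F(\bz^T\bb_0\mid\bz)-\tau|\ge\eta$. In both cases, by \eqref{eq:sign} with $m=0$,
\[
|d|\le\bz^T(\bth_1-\bth_{-1})+\eta^{-1}d\{F(\bz^T\bb_0\mid\bz)-\tau\}.
\]
Taking expectations gives $e/K\le G+e/(8K)$, that is, $e\le8KG/7$. Substitution in \eqref{eq:G} yields $G\le\frac98K\Gamma+\frac{23}{56}G$. Hence $G\le\frac{21}{11}K\Gamma$ and $e\le\frac{24}{11}K^2\Gamma$.
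\end{proof}

\subsection{Proof of Theorem \ref{thm:oracle}}

Conditions \ref{con:design} and \ref{con:density} are in force in this subsection. Put
\[
r=\sqrt{s\Lambda/n}+h,\qquad\kappa=\delta/(4\bar f),\qquad\Delta_0=[\Delta_l+\delta/2,\Delta_u-\delta/2].
\]
Quantiles whose levels in $\Delta$ differ by $\delta$ are at least $4\kappa$ apart. For $\tau\in\Delta_0$, the function $\phi_{\bz}(t)=F(Q_\tau(\bz)+t\mid\bz)-\tau$ is nondecreasing, vanishes at zero, is bounded by one, and has difference quotients in $[\underline f,\bar f]$ on $[-\kappa,\kappa]$. Therefore
\begin{equation}\label{eq:phi}
\underline f(|t|\wedge\kappa)\le{\rm sign}(t)\phi_{\bz}(t)\le D|t|\qquad\text{for all }t.
\end{equation}
Since $\bg(\bb,\tau)=\E[\bz\phi_{\bz}(\bz^T(\bb-\bth^*(\tau)))]$, this gives the first bound below. The second follows directly from Conditions \ref{con:design} and \ref{con:density}:
\begin{equation}\label{eq:lip}
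|\bg(\bb,\tau)|_2\le D|\bb-\bth^*(\tau)|_2\ \ (\tau\in\Delta_0),\qquad
|\bth^*(\tau')-\bth^*(\tau)|_2\le\frac{K|\tau'-\tau|}{\underline f}\ \ (\tau,\tau'\in\Delta).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:oracle}]
Take $A$ from Lemma \ref{lem:est}. We choose $a$ small, then $c$ small, and then $n$ large. For large $n$ we have $r\le2\sqrt{c/\log n}$. Hence $r^2\le4ch$ and $r\le(2\sqrt c/a)\eta\le\eta$, and also $h\le\kappa/2$ and $\eta\le\delta/4$.

Lemmas \ref{lem:fitted} and \ref{lem:est} apply to the fourteen fits in Steps 2 and 4. With probability at least $1-Dn^{-2}$, each of these fits has Euclidean error at most $Dr$, has at most $Dr^2n/\Lambda$ nonzero entries, and has all its fitted values within $Dr\sqrt{\log n}\le\kappa/2$ of the corresponding quantiles. In particular, $\mathcal G$ occurs.

Apply \eqref{eq:score} with $t=D\sqrt{\Lambda/n}$ and use \eqref{eq:lip}. Outside a further event of probability $Dn^{-2}$, the left side of each inequality \eqref{eq:check1} is at most $Dr$. This is at most $\eta/(8K)$ for small $c$. By \eqref{eq:lip} again, $\Gamma\le D(r+\eta)\le2D\eta$. The half-width in \eqref{eq:interval} is thus at most $D\eta\sqrt{\log n}=Da\le\kappa$. Consequently,
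\[
\underline y_i+h\le Q_{\Delta_l+\delta}(\bz_i)+2\kappa<Q_{\Delta_l+2\delta}(\bz_i)-\kappa/2\le\hat l_i\wedge\hat u_i.
\]
The other half of \eqref{eq:check2} is symmetric. The check passes, and \eqref{eq:coupling} gives $\hat S=\hat S^{\rm or}$.
\end{proof}

\begin{lemma}\label{lem:fitted}
Let $\lambda=A\sqrt{\Lambda/n}$ and $\tau\in\Delta_0$, and let $\I$ be a fixed set with $|\I|\ge n/2$. There is a constant $D_1$ such that, if $r\le1/D_1$ and $h\ge D_1r^2$, then with probability at least $1-Dn^{-2}$,
\[
\max_{1\le i\le n}|\bz_i^T\hat\bth_{\I}(\tau)-Q_\tau(\bz_i)|\le Dr\sqrt{\log n}.
\]
\end{lemma}

\begin{proof}
We use a leave-one-out comparison, a technique familiar from robust regression \citep{elkaroui2013}. Write $m=|\I|$, $\hat\bb=\hat\bth_{\I}(\tau)$ and $\bth=\bth^*(\tau)$, and let $\mathcal L$ be the average loss in \eqref{eq:lasso}. For $i\in\I$, let $\bb^{(i)}$ be the minimum-norm minimizer of \eqref{eq:lasso} with the $i$th term deleted and the factor $1/m$ kept. This is the fit on $\I\setminus\{i\}$ with penalty $\lambda m/(m-1)$. For $i\notin\I$, put $\bb^{(i)}=\hat\bb$. In both cases $\bb^{(i)}$ is independent of $\bz_i$.

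Let $k$ be as in Lemma \ref{lem:est}, so that $k\Lambda/n\le Dr^2$. By that lemma and \eqref{eq:design}, with probability at least $1-Dn^{-2}$, all of $\hat\bb,\bb^{(1)},\dots,\bb^{(n)}$ are $k$-sparse and within $Dr$ of $\bth$, and
\begin{equation}\label{eq:loo}
\max_i|\bz_i^T(\bb^{(i)}-\bth)|\le Dr\sqrt{\log n},\qquad\max_i|\bz_i|_\infty\le D\sqrt\Lambda.
\end{equation}
It suffices to show that $|\bz_i^T(\bb^{(i)}-\hat\bb)|\le Dr^2$ for all $i\in\I$.

Consider the sets $B(\bb,\bu)$ of Lemma \ref{lem:uniform}(b). If $|\bb-\bth|_2\le Dr$, $|\bu|_2=1$ and $r$ is small, then $h\le\kappa$, and Condition \ref{con:density} and \eqref{eq:design} give
\[
\PP(B(\bb,\bu))\ge\underline fh\Big\{\frac1{4K^4}-\PP\big(|\bz^T(\bb-\bth)|>\kappa/2\big)\Big\}\ge\frac{\underline fh}{8K^4}.
\]
Work also on the event of Lemma \ref{lem:uniform}(b). If $D_1$ is large, then $h\ge D_1r^2$ implies that each such set with $|\bb|_0\le k$ and $|\bu|_0\le2k$ contains at least $mh/D$ observations from $\I$.

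Fix $i\in\I$ and suppose that $\bv=\bb^{(i)}-\hat\bb\ne\mathbf0$. The two optimality conditions, monotonicity of the subdifferential of $|\cdot|_1$, and $|\rho'_{\tau,h}|\le1$ give
\begin{equation}\label{eq:mono}
\bv^T\{\nabla\mathcal L(\hat\bb+\bv)-\nabla\mathcal L(\hat\bb)\}\le\frac{|\bz_i^T\bv|}m\le\frac{D\sqrt{k\Lambda}}n|\bv|_2.
\end{equation}
The last step uses $|\bv|_0\le2k$ and \eqref{eq:loo}. By convexity, the left side is an average of $m$ nonnegative terms. Since $\rho'_{\tau,h}$ has slope $1/(2h)$ on $[-h,h]$, the term of an observation in $B(\hat\bb,\bv/|\bv|_2)$ is at least
\[
\frac{|\bv|_2}{2K}\cdot\frac1{2h}\Big(\frac{|\bv|_2}{2K}\wedge\frac h2\Big).
\]
There are at least $mh/D$ such terms, so \eqref{eq:mono} yields $|\bv|_2\wedge h\le D\sqrt{k\Lambda}/n$. The right side is at most $Dr^2$, which is less than $h$ for large $D_1$. Hence $|\bv|_2\le D\sqrt{k\Lambda}/n$, and $|\bz_i^T\bv|\le Dk\Lambda/n\le Dr^2$.
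\end{proof}

\begin{lemma}\label{lem:est}
There are constants $A\ge2$ and $D_2$ with the following property. Let $r\le1/D_2$ and $\tau\in\Delta_0$, let $\I$ be a fixed set with $|\I|\ge n/4$, and let $A\sqrt{\Lambda/n}\le\lambda\le2A\sqrt{\Lambda/n}$. Put $k=\lceil A^2r^2n/\Lambda\rceil$. With probability at least $1-n^{-3}$, every minimizer $\bb$ of \eqref{eq:lasso} satisfies
\[
|\bb|_0<k,\qquad|\bb-\bth^*(\tau)|_2\le D_2r.
\]
\end{lemma}

\begin{proof}
In this proof $D$ does not depend on $A$. Put $\bth=\bth^*(\tau)$ and $\varepsilon=\sqrt{k\Lambda/n}\in[Ar,2Ar]$. Then $k\ge s+1$, $h\le\varepsilon$, $\lambda\sqrt{s+1}\le3\varepsilon$ and $\lambda\sqrt k\ge A\varepsilon$. Once $A$ is fixed, $\varepsilon$ can be made as small as needed by the choice of $D_2$.

Let $\mathcal L$ be the average loss and $\mathbf e_0$ the intercept direction. We have $\nabla\mathcal L(\bb)=\E_V\hat\bg_{\I}(\bb+hV\mathbf e_0,\tau)$. At $\bb=\bth+\bv$, its expectation is $\bar\bg(\bv)=\E[\bz\phi_{\bz}(\bz^T\bv+hV)]$. On the event of Lemma \ref{lem:uniform}(a),
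\begin{equation}\label{eq:grad}
|\nabla\mathcal L(\bth+\bv)-\bar\bg(\bv)|_{(2k)}\le D\varepsilon\qquad\text{whenever }|\bth+\bv|_0\le2k.
\end{equation}
Treating $|t|\ge h$ and $|t|<h$ separately in \eqref{eq:phi} gives ${\rm sign}(t)\phi_{\bz}(t+hV)\ge\underline f(|t|\wedge\kappa)-Dh$. Combining this and the upper bound in \eqref{eq:phi} with \eqref{eq:design},
\begin{equation}\label{eq:pop}
\bv^T\bar\bg(\bv)\ge|\bv|_2\{D^{-1}(|\bv|_2\wedge1)-Dh\},\qquad|\bar\bg(\bv)|_2\le D(|\bv|_2+h).
\end{equation}

Let $\bb^\circ=\bth+\bv$ minimize \eqref{eq:lasso} over $k$-sparse vectors. The vector $\bth$ is feasible, and all points of the segment from $\bth$ to $\bb^\circ$ are $2k$-sparse, as is $\bv$. Integrating \eqref{eq:grad} and \eqref{eq:pop} along this segment gives
\[
|\bv|_2\{D^{-1}(|\bv|_2\wedge1)-D\varepsilon\}\le\mathcal L(\bb^\circ)-\mathcal L(\bth)\le\lambda(|\bth|_1-|\bb^\circ|_1)\le3\varepsilon|\bv|_2.
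\]
For small $\varepsilon$ it follows that $|\bv|_2\le D\varepsilon$.

As in \citet{belloni2011}, we bound the support through the optimality conditions. The set $E=\{j:|\nabla_j\mathcal L(\bb^\circ)|\ge\lambda\}$ contains the support of $\bb^\circ$. If $|E|\ge k$, then
\[
A\varepsilon\le\lambda\sqrt k\le|\nabla\mathcal L(\bb^\circ)|_{(2k)}\le D\varepsilon
\]
by \eqref{eq:grad} and \eqref{eq:pop}. Fix $A$ larger than this last constant. Then $|E|<k$.

Any one coordinate of $\bb^\circ$ can therefore be changed without leaving the feasible set. Since $\mathcal L$ is differentiable and the penalty is separable, $\bb^\circ$ satisfies the optimality conditions of the unconstrained problem. For any other unconstrained minimizer $\bb$, convexity and $\nabla\mathcal L(\bb^\circ)^T\bb^\circ=-\lambda|\bb^\circ|_1$ give
\[
0\ge\sum_j\{b_j\nabla_j\mathcal L(\bb^\circ)+\lambda|b_j|\}.
\]
Each term is nonnegative, and it is positive if $j\notin E$ and $b_j\ne0$. So $\bb$ is supported in $E$. It is then also a minimizer over $k$-sparse vectors, and the error bound applies to it.
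\end{proof}

\begin{lemma}\label{lem:uniform}
There is a constant $D_3$ such that, for fixed $\tau$, a fixed set $\I$ with $m=|\I|\ge n/4$, and an integer $1\le k\le n/(D_3\Lambda)$, each of the following holds with probability at least $1-n^{-3}$.
\begin{enumerate}
\item[(a)] $|\hat\bg_{\I}(\bb,\tau)-\bg(\bb,\tau)|_{(2k)}\le D\sqrt{k\Lambda/n}$ for all $\bb$ with $|\bb|_0\le2k+1$.
\item[(b)] For all $\bb,\bu$ with $|\bb|_0\le k$ and $|\bu|_0\le2k$, the set
\[
B(\bb,\bu)=\{(\bz,y):|y-\bz^T\bb|\le h/2,\ |\bz^T\bu|\ge1/(2K)\}
\]
contains a fraction at least $\PP(B(\bb,\bu))/2-Dk\Lambda/n$ of the observations in $\I$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $\{y\le\bz^T\bb\}$ and $B(\bb,\bu)$ are fixed Boolean combinations of at most four half-spaces, each involving at most $2k+2$ coordinates. By Sauer's lemma and a count of the coordinate subsets, each class picks out at most $N_0=e^{Dk\Lambda}$ subsets of any $2n$ points.

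For (a), fix a unit vector $\bu$. By Condition \ref{con:design}, $\sum_{i\in\I}(\bz_i^T\bu)^2\le2K^2m$ outside an event of probability $2^me^{-2m}\le e^{-m}$. Suppose that $mt^2\ge8K^2$. Symmetrization \citep[Lemma 2.3.7]{vdv1996} bounds the probability of a deviation larger than $t$ by four times the probability that the Rademacher average exceeds $t/4$. Applying Hoeffding's inequality to that average, conditionally on the data, gives
\[
\PP\Big(\sup_{\bb}|\bu^T(\hat\bg_{\I}-\bg)(\bb,\tau)|>t\Big)\le4e^{-m}+8N_0e^{-mt^2/(64K^2)}.
\]
The norm $|\cdot|_{(2k)}$ is at most twice the maximum over $1/2$-nets of the unit spheres of the $2k$-dimensional coordinate subspaces. These nets have at most $e^{Dk\Lambda}$ points in total. A union bound, with $t$ a large multiple of $\sqrt{k\Lambda/n}$ and $D_3$ large, proves (a).

For (b), the relative Vapnik--Chervonenkis inequality \citep[Theorem 5.1]{boucheron2005} states that, with probability at least $1-n^{-3}$, every set $B$ in the class has empirical frequency at least $\PP(B)-2\sqrt{\PP(B)\log(4N_0n^3)/m}$. This is at least $\PP(B)/2-2\log(4N_0n^3)/m$.
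\end{proof}

\subsection{Proof of Theorem \ref{thm:power}}

\begin{proof}
For (b), we have $r=2\sqrt{s\Lambda/n}$. For small $c$, Lemma \ref{lem:stat} applies and its threshold satisfies $\zeta<1/2$. The two inclusions follow.

For (a), we first show that \eqref{eq:stat} has the same value at $\hat y$ as at $y$. As in the proof of Theorem \ref{thm:oracle}, with probability at least $1-Dn^{-2}$, the cut-offs and all fitted values $\bz_i^T\hat\bth_{\I_1}(\tau_\ell)$ computed from $y$ are within $\kappa/2$ of their target quantiles. These fitted values then lie in $[\hat l_i+3\kappa,\hat u_i-3\kappa]$. By Proposition \ref{prop:insensitive}, the fits $\hat\bth_{\I_1}(\tau_\ell)$ do not change when $y$ is replaced by $\hat y$. Since $K\nu=\kappa/2$, every threshold used in $T_{j\ell}$ lies in $(\hat l_i,\hat u_i)$, so the indicators do not change either.

Now apply Lemma \ref{lem:stat}. Since $r^2\le4c/\log n$, for small $c$ we have $\zeta\le D\sqrt{\Lambda/n}<1/2$. Every knockoff column has $Z_{j+p}\le\zeta$, so $W_j\ge-\zeta$ for all $j$. If $\vartheta_j\ge C\sqrt{\Lambda/n}$ with $C$ large, then $Z_j>2\zeta$ and $W_j>\zeta$. Let $t$ be the smallest $W_j$ among these indices. At this $t$, the numerator in \eqref{eq:filter} is one and the denominator is at least $1/(q-\gamma)$. Hence $\omega\le t$, and all these indices are selected in Step 3. The check passes by Theorem \ref{thm:oracle}.
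\end{proof}

\begin{lemma}\label{lem:stat}
Assume Conditions \ref{con:design}--\ref{con:bounded}, and compute $Z_j$ from $y$ with $\lambda=A\sqrt{\Lambda/n}$. There is a constant $D_4$ such that the following holds for $r\le1/D_4$ and $\zeta=D_4(\sqrt{\Lambda/n}+e^{-1/(D_4r^2)})$. With probability at least $1-Dn^{-2}$,
\[
Z_j\le\zeta\ \text{ for }j\in\{1,\dots,2p\}\setminus\M,\qquad Z_j\ge1\wedge\Big(\frac{\underline f\vartheta_j}{2K^2}-\zeta\Big)\ \text{ for }j\in\M.
\]
\end{lemma}

\begin{proof}
Condition on the observations in $\I_1$. By Lemma \ref{lem:est}, we may assume that $\bb=\hat\bth_{\I_1}(\tau_\ell)$ satisfies $|\bb-\bth^*(\tau_\ell)|_2\le D_2r\le\nu$ for every $\ell$. In particular, $|b_j|\le\nu$ for $j\notin\M$. By Hoeffding's inequality, all $T_{j\ell}$ are within $D\sqrt{\Lambda/n}$ of their conditional means with probability at least $1-n^{-2}$. It remains to study these means.

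Fix $j,\ell$ with $|b_j|\le\nu$. Obtain $\bz'$ from $\bz$ by redrawing $z_j$ from its conditional distribution given $\bz_{-j}$. The threshold $t=\bz^T\bb-z_jb_j$ is the same for $\bz$ and $\bz'$. With $\tau=F(t\mid\bz)$ and $\tau'=F(t\mid\bz')$,
\[
\E T_{j\ell}=\tfrac12\E[(z_j-z_j')(\tau'-\tau)].
\]
Let $\mathcal E$ be the event that $|\bz^T(\bb-\bth^*(\tau_\ell))|$ and $|\bz'^T(\bb-\bth^*(\tau_\ell))|$ are both at most $\kappa/2$. By \eqref{eq:design}, $\PP(\mathcal E^c)\le4e^{-1/(Dr^2)}$.

On $\mathcal E$, the threshold $t$ is within $\kappa$ of both $Q_{\tau_\ell}(\bz)$ and $Q_{\tau_\ell}(\bz')$. Hence $\tau$ and $\tau'$ are within $\delta/4$ of $\tau_\ell$, and $Q_\tau(\bz)=t=Q_{\tau'}(\bz')$. By linearity,
\[
Q_{\tau'}(\bz)-Q_\tau(\bz)=(z_j-z_j')\theta_j^*(\tau').
\]
Condition \ref{con:density} then gives $\tau'-\tau=\xi(z_j-z_j')\theta_j^*(\tau')$ for some $\xi\in[\underline f,\bar f]$. Consequently,
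\begin{equation}\label{eq:mean}
\Big|\E T_{j\ell}-\tfrac12\E\big[\xi\,\theta_j^*(\tau')(z_j-z_j')^2\one_{\mathcal E}\big]\Big|\le K\PP(\mathcal E^c).
\end{equation}
If $j\notin\M$, then $\theta_j^*$ vanishes on $\Delta$, and the first claim follows.

Let $j\in\M$ with $\vartheta_j>0$. By \eqref{eq:lip}, $\beta_j^*$ is continuous. So there is an interval $J\subseteq\Delta$ of length $6\delta$ on which it has constant sign and magnitude at least $\vartheta_j$. Take $\tau_\ell$ nearest to the midpoint of $J$. If $|b_j|>\nu$, then $Z_j\ge1$. Otherwise $\tau'\in J$ on $\mathcal E$, and for small $r$,
\[
\tfrac12\E[(z_j-z_j')^2\one_{\mathcal E}]\ge K^{-2}-2K^2\PP(\mathcal E^c)\ge1/(2K^2).
\]
The second claim now follows from \eqref{eq:mean}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

Second-moment bounds for sparse mixtures are standard \citep{ingster2010,cai2017}, and hiding a dependence in the other covariates is the idea behind the hardness theorem of \citet{shah2020}. The step specific to regional hypotheses is the construction in Lemma \ref{lem:construct}.

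Fix a smooth positive density $f_0$ with $|f_0'|\le Df_0$ that equals $(\underline f+\bar f)/2$ between its $\Delta_l$- and $\Delta_u$-quantiles $t_l$ and $t_u$. Such a density is obtained by attaching exponential tails of masses $\Delta_l$ and $1-\Delta_u$ smoothly. Let $F_0$ be its distribution function. For a small constant $c_0$ and a set $S$ of $s$ indices, put
\[
\sigma^2=c_0\Big(1\wedge\frac{s\log p}n\Big),\qquad d_S=\frac\sigma{\sqrt s}\sum_{j\in S}x_j,\qquad F_1(t)=\E F_0(t-d_S),\qquad f_1=F_1'.
\]
The function $F_1$ does not depend on $S$. Write $\mu=\bx^T\bbeta$, and let $P_1$ be the linear model with conditional density $f_1(t-\mu)$.

We have $|f_0(t-d)/f_0(t)-1|\le e^{D|d|}-1$, and $d_S/\sigma$ is sub-Gaussian by Hoeffding's inequality. Hence, uniformly in $t$,
\begin{equation}\label{eq:ratio}
\E\Big(\frac{f_0(t-d_S)}{f_0(t)}-1\Big)^2\le D\sigma^2,\qquad\Big|\frac{f_1(t)}{f_0(t)}-1\Big|\le D\sigma,\qquad|f_1'(t)|\le Df_0(t).
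\end{equation}
In particular $|F_1-F_0|\le D\sigma$. For small $c_0$, the $\Delta_l$- and $\Delta_u$-quantiles of $F_1$ are therefore close to $t_l$ and $t_u$, and $f_1\in[\underline f,\bar f]$ between them. Thus $P_1\in\mathcal P_s$. In this subsection the constants $D$ do not depend on $c_0$.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
(a) We have $\sigma^{-2}=c_0^{-1}\{1\vee n/(s\log p)\}$, and $s^2\ge C$ because $\log p\le n$. Once $c_0$ is fixed, the assumptions of (a) with suitable $c,C$ therefore imply those of Lemma \ref{lem:construct}.

Choose $s$ disjoint blocks outside the support of $\bbeta$, each containing $N=\lfloor p/s\rfloor-1\ge p/(2s)$ indices. Let $S$ contain one index drawn uniformly from each block, independently. Let $P_S$ be the distribution from Lemma \ref{lem:construct}, $\ell_S=dP_S/dP_1$ its likelihood ratio for one observation, and $\chi^2=\E_1(\ell_S-1)^2\le D\sigma^2$. Here $\E_1$ denotes expectation under $P_1$.

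Under $P_1$ and given $(y,\mu)$, the variable $\ell_S-1$ is a symmetric function with mean zero of the $s$ independent and identically distributed variables $\{x_j\}_{j\in S}$. For such a function, the covariance between two evaluations that share $m$ arguments is at most $m/s$ times the variance \citep[Theorem 5.1]{hoeffding1948}. Hence
\[
\E_1[\ell_S\ell_{S'}]\le1+\chi^2|S\cap S'|/s.
\]
Let $H_S$ be the likelihood ratio of $n$ observations. Fix $c_0$ so small that $n\chi^2/s\le(\log p)/6$. Then $\E_1[H_SH_{S'}]\le p^{|S\cap S'|/6}$. Averaging over $S$, define
\[
H=\E_SH_S,\qquad H^{(j)}=\E_S[\one\{j\in S\}H_S],\qquad\varepsilon=sp^{1/6}/N\le2p^{-1/6}.
\]
For independent $S$ and $S'$, the overlap is binomial with parameters $s$ and $1/N$. Therefore
\[
\E_1H^2\le(1+p^{1/6}/N)^s\le e^\varepsilon,\qquad\sum_j\E_1(H^{(j)})^2\le sN\cdot N^{-2}p^{1/6}e^\varepsilon=\varepsilon e^\varepsilon.
\]
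Since $\E_1H=1$, it follows that
\begin{equation}\label{eq:tv}
\E_1|H-1|+\E_1\max_jH^{(j)}\le Dp^{-1/12}.
\end{equation}

The active set of $P_S$ is $S$. Averaging the FDR bound over $S$, with any external randomization included in $\E_1$, we get
\[
q\ge\E_1\bigg[\one\{\hat S\ne\emptyset\}\Big(H-\frac1{|\hat S|\vee1}\sum_{j\in\hat S}H^{(j)}\Big)\bigg]
\ge P_1(\hat S\ne\emptyset)-\E_1|H-1|-\E_1\max_jH^{(j)}.
\]
Together with \eqref{eq:tv}, this proves \eqref{eq:nopower}.

(b) Use the same notation with $s=1$ and $\bbeta=\mathbf0$, and define $P_{\{j\}}$ directly as the linear model with conditional density $f_0(t-\sigma x_j)$. These models and $P_1$ lie in $\mathcal P_1\subseteq\mathcal P_s$. By \eqref{eq:ratio}, $\chi^2\le D\sigma^2$, and $\E_1[\ell_{\{j\}}\mid y]=1$ by the definition of $f_1$. So \eqref{eq:tv} holds again. No covariate is active under $P_1$, which gives $P_1(\hat S\ne\emptyset)\le q$. The average of $P_{\{j\}}(\hat S\ne\emptyset)$ over the block is then at most $q+Dp^{-1/12}$, and some $j$ satisfies \eqref{eq:nopower}.
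\end{proof}

\begin{lemma}\label{lem:construct}
There is a constant $D_5$ with the following property. Suppose that $\sigma\le1/D_5$, $s\sigma^2\ge D_5$ and $K|\bbeta|_1\le e^{-D_5/\sigma^2}$. For each set $S$ of $s$ indices outside the support of $\bbeta$, there is a distribution $P_S\in\mathcal P_s$ with active set $S$. Its conditional density has the form $f(t;\mu,d_S)$, with the same function $f$ for every $S$, and
\[
\E[f(t;\mu,d_S)\mid\mu]=f_1(t-\mu)\ \text{ for all }t,\qquad\E_1\Big(\frac{dP_S}{dP_1}-1\Big)^2\le D\sigma^2.
\]
\end{lemma}

\begin{proof}
Write $d=d_S$ and $w=t_u-t_l+2$. We first show that $d$ can move the band by more than its width.

A standardized sum $\xi$ of the covariates has $\E\xi^4\le3+K^2$. By H\"older's inequality, $\E(\xi\vee0)=\E|\xi|/2\ge1/(2\sqrt{3+K^2})$. For $\kappa_0\in(0,1)$ we also have
\[
\E(\xi\vee0)\le2\kappa_0+\PP(\kappa_0\le\xi\le1/\kappa_0)^{1/2}.
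\]
Thus $\PP(\kappa_0\le\xi\le1/\kappa_0)\ge\kappa_0$ for a small constant $\kappa_0$, and the same holds for $-\xi$.

Let $B=\lceil2w^2/(\kappa_0\sigma)^2\rceil$, which is at most $s$ for large $D_5$. Split $S$ into $B$ groups with sizes between $s/(2B)$ and $2s/B$. If every standardized group sum lies in $[\kappa_0,1/\kappa_0]$, then
\[
w\le\sigma\kappa_0\sqrt{B/2}\le d\le\sigma\sqrt{2B}/\kappa_0\le D_0,
\]
where $D_0$ does not depend on $\sigma$. By independence, and the same argument for $-d$,
\begin{equation}\label{eq:tail}
\PP(w\le d\le D_0)\wedge\PP(-D_0\le d\le-w)\ge m_0:=\kappa_0^B\ge e^{-D/\sigma^2}.
\end{equation}
For large $D_5$, our assumption on $\bbeta$ implies $|\mu|\le\sigma m_0^2$.

Let $\psi:\mathbb R\to[0,1]$ be a fixed smooth function that vanishes on $[t_l,t_u]$ and equals one outside $(t_l-1,t_u+1)$. Put
\[
m(t)=\E[\psi(t-d)\one\{|d|\le D_0\}].
\]
If $t\le t_u+1$, then $\psi(t-d)=1$ whenever $d\ge w$. If $t>t_u+1$, then $\psi(t-d)=1$ whenever $d\le-w$. So \eqref{eq:tail} gives $m(t)\ge m_0$ for every $t$. Also $|m'|\le D$. Define
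\begin{equation}\label{eq:null}
F_S(t\mid\bx)=F_0(t-d)+\Psi(t),\qquad
\Psi(t)=\frac{\psi(t-d)\one\{|d|\le D_0\}}{m(t)}\{F_1(t-\mu)-F_1(t)\}.
\end{equation}

By \eqref{eq:ratio}, the difference $F_1(t-\mu)-F_1(t)$ and its derivative are bounded by $D|\mu|f_0(t)$. Hence
\begin{equation}\label{eq:pert}
|\Psi'(t)|\le D|\mu|m_0^{-2}f_0(t)\one\{|d|\le D_0\}\le D\sigma f_0(t)\one\{|d|\le D_0\}.
\end{equation}
When $|d|\le D_0$ we have $f_0(t)\le Df_0(t-d)$, so $|\Psi'(t)|\le f_0(t-d)/2$ for small $\sigma$. Since $\Psi$ vanishes at $\pm\infty$, \eqref{eq:null} is a distribution function with positive density $f(t;\mu,d)=f_0(t-d)+\Psi'(t)$.

This distribution function equals $F_0(t-d)$ for $t-d\in[t_l,t_u]$. Its quantiles on $\Delta$ are therefore
\[
Q_{y|\bx}(\tau)=F_0^{-1}(\tau)+\frac\sigma{\sqrt s}\sum_{j\in S}x_j.
\]
Thus $P_S\in\mathcal P_s$, with active set $S$. The variables $d$ and $\mu$ are independent, so averaging \eqref{eq:null} over $d$ gives exactly $F_1(t-\mu)$. Differentiating proves the stated identity.

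Finally, \eqref{eq:ratio} and $|\mu|\le\sigma$ give $|f_1(t-\mu)/f_0(t)-1|\le D\sigma\le1/2$. By \eqref{eq:pert} and \eqref{eq:ratio},
\[
\E\int\frac{\{f(t;\mu,d)-f_1(t-\mu)\}^2}{f_1(t-\mu)}\,dt
\le D\int\bigg\{\E\Big(\frac{f_0(t-d)}{f_0(t)}-1\Big)^2+\sigma^2\bigg\}f_0(t)\,dt\le D\sigma^2.\qedhere
\]
\end{proof}

\end{document}
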